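\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n\setminus\{0\}}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}

\title{Derivatives of the $L^p$-cosine transform\\ by elementary calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a function $f$ on the unit sphere of $\R^n$, consider the $L^p$-cosine transform
$$H(x)=\int_{\Sn}|\ip{x}{\xi}|^pf(\xi)\,d\xi.$$
Using Fourier transforms of distributions, Lonke computed the derivatives of $H$ of even order at most $p+1$ and showed that they are continuous away from the origin. We give a short proof that needs only spherical coordinates, the fundamental theorem of calculus, Fubini's theorem and dominated convergence. It also gives the formulas of odd order. We then deduce Lonke's theorem that, for $p>1$ and $f$ positive and bounded, $H^{1/p}$ is the support function of a convex body with positive Gauss--Kronecker curvature.
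\end{abstract}

\section{Introduction}
Projections and central sections of convex bodies in $\R^n$ are described, respectively, by the \emph{cosine transform} and the \emph{spherical Radon transform},
$$
Tf(x)=\int_{\Sn}|\ip{x}{\xi}|f(\xi)\,d\xi,\qquad
Rf(x)=\int_{\Sn\cap x^\perp}f(\xi)\,d\xi .
$$
Throughout, $n\geq2$ and each sphere carries its unnormalized Lebesgue measure, which on a $0$-dimensional sphere is counting measure. When $f\geq0$, the function $Tf$ is the support function of a zonoid. The \emph{$L^p$-cosine transform}
$$
T_pf(x)=\int_{\Sn}|\ip{x}{\xi}|^pf(\xi)\,d\xi
$$
likewise produces a support function $(T_pf)^{1/p}$ for each $p\geq1$. Questions about the curvature of these bodies thus become questions about the derivatives of $T_pf$.

Martinez-Maure \cite{MM} showed that $Tf$ is of class $C^2$ whenever $f$ is continuous. Brauner and Ortega-Moreno \cite[Example~3.16]{BO} recover this from their characterization of the spherical convolutions that map $C(\Sn)$ boundedly into $C^2(\Sn)$. Lonke \cite[Theorems~2.1 and~2.2]{L} obtained the derivatives of $T_pf$ of all even orders up to $p+1$; he also refers to earlier work of Koldobsky on second derivatives. His is the only proof of the full result known to us. It computes the Fourier transform of $T_pf$ with two lemmas of Koldobsky, and uses the Fourier slice theorem and the self-duality of $R$. This identifies the distributional derivatives up to a polynomial. The polynomial is then shown to vanish, and the derivatives to be classical.

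Section~2 proves both of Lonke's theorems with none of these tools. We replace $|t|^p$ by the one-sided power $t_+^p$ and take one classical derivative at a time. Each derivative lowers the exponent by one. If the exponent reaches zero, what remains is an integral over a hemisphere. Written along meridians, this integral contains $x$ only in a limit of integration, so it can be differentiated once more. Section~3 derives the curvature theorem.

The individual steps have precedents. They correspond to the one-variable rules $(t_+^q)'=qt_+^{q-1}$ and $(t_+^0)'=\delta$ of \cite{GS}. Haberl and Schuster \cite[proof of Lemma~4.1]{HS} state the first rule for integrals of continuous functions over a convex body, omitting the calculation, and use it to show that $L_p$ moment bodies are of class $C^2_+$. The hemisphere step is a spherical form of the familiar computation of the first variation of a cap of a convex body. See \cite{Hom} for a version with a continuous integrand; the case of volume is attributed there to Meyer and Reisner. This step is also close in content to the theorem of \cite{MM}, whose proof is described in \cite{L} as elementary. We have not seen that proof, and claim no novelty for $p=1$. The contribution of this note is to show that these two first-order steps, each proved below in a few lines, give the whole theorem.

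\section{Differentiation of the transform}
For a multi-index $\alpha$ write $|\alpha|=\sum_j\alpha_j$, $\xi^\alpha=\prod_j\xi_j^{\alpha_j}$ and $D^\alpha=\prod_j\partial_j^{\alpha_j}$, where $\partial_j=\partial/\partial x_j$. The following statements contain Theorems~2.1 and~2.2 of \cite{L}. The constants are compared after the proof.

\begin{thrm}\label{end}
Let $p=2k+1$, where $k\geq0$ is an integer, and let $f\in C(\Sn)$. Then $H=T_pf$ belongs to $C^{2k+2}(\Rn)$, and for $|\alpha|=2k+2$ and $x\neq0$,
\begin{equation}\label{endformula}
D^\alpha H(x)=\frac{2\,(2k+1)!}{\|x\|}\int_{\Sn\cap x^\perp}\xi^\alpha f(\xi)\,d\xi .
\end{equation}
\end{thrm}

Below the order $p+1$, boundedness of $f$ suffices.

\begin{thrm}\label{sub}
Let $p>0$, let $f\in L^\infty(\Sn)$, and let $m$ be an integer with $0\leq m<p+1$. Then $H=T_pf$ belongs to $C^m(\Rn)$, and for $|\alpha|=m$ and $x\ne0$,
\begin{equation}\label{subformula}
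D^\alpha H(x)=(p)_m\int_{\Sn}|\ip{x}{\xi}|^{p-m}(\sgn\ip{x}{\xi})^m\,\xi^\alpha f(\xi)\,d\xi ,
\end{equation}
where $(p)_m=p(p-1)\cdots(p-m+1)$ and $(p)_0=1$.
\end{thrm}

For $q>-1$, let $t_+^q$ equal $t^q$ if $t>0$ and $0$ if $t\leq0$, and put
$$
I_qg(x)=\int_{\Sn}\ip{x}{\xi}_+^q\,g(\xi)\,d\xi\qquad(x\neq0).
$$
Spherical coordinates with pole $u\in\Sn$ are given by
\begin{equation}\label{coord}
\xi=\eta\cos\theta+u\sin\theta,\qquad d\xi=\cos^{n-2}\theta\,d\theta\,d\eta,
\end{equation}
where $\eta\in\Sn\cap u^\perp$ and $|\theta|<\pi/2$. Taking $u=x/\|x\|$, we see that
\begin{equation}\label{mass}
\int_{\Sn}\ip{x}{\xi}_+^q\,d\xi=c_{n,q}\|x\|^q,\qquad\text{with } c_{n,q}<\infty\text{ for }q>-1 .
\end{equation}

\begin{lem}\label{power}
Let $g\in L^\infty(\Sn)$. For $q>-1$, the function $I_qg$ is continuous on $\Rn$. For $q>0$ it is of class $C^1$ there, and
$$\partial_jI_qg=q\,I_{q-1}(\xi_jg).$$
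\end{lem}

\begin{proof}
Let $x_\nu\to x\neq0$. The nonnegative functions $\varphi_\nu=\ip{x_\nu}{\cdot}_+^q$ converge to $\varphi=\ip{x}{\cdot}_+^q$ off $x^\perp$, and $\int\varphi_\nu\to\int\varphi$ by \eqref{mass}. Hence, as in Scheff\'e's lemma \cite{Sche},
$$
\int|\varphi_\nu-\varphi|=\int(\varphi_\nu-\varphi)+2\int\max(\varphi-\varphi_\nu,0)\longrightarrow0,
$$
the last integrand being dominated by $\varphi$. Since $g$ is bounded, $I_qg(x_\nu)\to I_qg(x)$.

If $q>0$, then $t_+^q$ is an indefinite integral of $qt_+^{q-1}$, so
$$
\ip{x+te_j}{\xi}_+^q-\ip{x}{\xi}_+^q=q\int_0^t\ip{x+se_j}{\xi}_+^{q-1}\,\xi_j\,ds .
$$
Integrate this against $g$. For $|t|<\|x\|$ the double integral converges absolutely by \eqref{mass}, and Fubini's theorem gives
$$
I_qg(x+te_j)-I_qg(x)=q\int_0^tI_{q-1}(\xi_jg)(x+se_j)\,ds .
$$
The function $I_{q-1}(\xi_jg)$ is continuous by the first part, and the lemma follows.
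\end{proof}

\begin{lem}\label{hemi}
Let $g\in C(\Sn)$. Then $I_0g$ is of class $C^1$ on $\Rn$, and
$$\partial_jI_0g(x)=\|x\|^{-1}R(\xi_jg)(x).$$
\end{lem}

\begin{proof}
Fix $u\in\Sn$ and let $x$ vary in the half-space $\ip{x}{u}>0$. In the coordinates \eqref{coord}, the condition $\ip{x}{\xi}>0$ reads $\theta>-a_\eta(x)$, where
$$a_\eta(x)=\arctan\frac{\ip{x}{\eta}}{\ip{x}{u}}.$$
Thus, with $G(\eta,\theta)=g(\eta\cos\theta+u\sin\theta)\cos^{n-2}\theta$,
$$
I_0g(x)=\int_{\Sn\cap u^\perp}\int_{-a_\eta(x)}^{\pi/2}G(\eta,\theta)\,d\theta\,d\eta .
$$
The inner integral has gradient $G(\eta,-a_\eta(x))\nabla a_\eta(x)$, which is jointly continuous in $(x,\eta)$. As $\eta$ ranges over a compact set, $I_0g$ is of class $C^1$ in the half-space and may be differentiated under the outer integral. At $x=ru$, $r>0$, we have $a_\eta=0$ and $\nabla a_\eta=\eta/r$. Therefore
$$
\nabla I_0g(ru)=\frac1r\int_{\Sn\cap u^\perp}\eta\,g(\eta)\,d\eta .
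$$
Since $u$ was arbitrary, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorems \ref{end} and \ref{sub}]
Put $g(\xi)=f(\xi)+f(-\xi)$, so that $H=I_pg$. If $m<p+1$, the exponents $p,p-1,\dots,p-m+1$ are positive. Applying Lemma~\ref{power} $m$ times, we find that $H\in C^m(\Rn)$ and
\begin{equation}\label{iterate}
D^\alpha H=(p)_m\,I_{p-m}(\xi^\alpha g)\qquad(|\alpha|=m).
\end{equation}
The substitution $\xi\mapsto-\xi$ in the term containing $f(-\xi)$ turns this into \eqref{subformula}.

Now let $p=2k+1$ and let $f$ be continuous. For $|\beta|=p$, formula \eqref{iterate} says that $D^\beta H=p!\,I_0(\xi^\beta g)$. By Lemma~\ref{hemi}, $H\in C^{p+1}(\Rn)$ and
$$
D^\alpha H(x)=p!\,\|x\|^{-1}R(\xi^\alpha g)(x)\qquad(|\alpha|=p+1).
$$
Since $|\alpha|$ is even, $R(\xi^\alpha g)=2R(\xi^\alpha f)$, and we obtain \eqref{endformula}.
\end{proof}

\noindent{\bf Remarks}\quad (1) The constants in \cite{L} are expressed through
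$$C_t=\frac{2^{t+1}\sqrt\pi\,\Gamma((t+1)/2)}{\Gamma(-t/2)}.$$
One has $C_1=-2$, and $\Gamma(z+1)=z\Gamma(z)$ gives $C_t=-t(t-1)C_{t-2}$ for $t>1$. Consequently
$$
(-1)^{k+1}C_{2k+1}=2\,(2k+1)!,\qquad i^m\frac{C_p}{C_{p-m}}=(p)_m ,
$$
the latter when $m<p+1$ is even and $p$ is not an even integer. So under the hypotheses of \cite{L}, \eqref{endformula} and \eqref{subformula} are exactly the formulas stated there.

\medskip
(2) For $m-1<p<m$, the continuity argument in \cite{L} uses the bound $|\ip{x_\nu}{\xi}|\geq|\ip{x}{\xi}|/2$ for all $\xi\in\Sn$. That bound fails on an open set unless $x_\nu$ is parallel to $x$. The first part of Lemma~\ref{power} supplies the continuity needed at that point.

\section{Application to curvature}
The next theorem contains \cite[Theorem~3.1]{L}.

\begin{thrm}\label{curv}
Let $p>1$, and let $f\in L^\infty(\Sn)$ be nonnegative and not almost everywhere zero. Then $h=(T_pf)^{1/p}$ is the support function of an origin-symmetric convex body of class $C^2_+$. That is, the boundary of the body is a $C^2$ hypersurface whose Gauss--Kronecker curvature is positive at every point.
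\end{thrm}

As in \cite{L}, we use the following standard criterion \cite[Section~2.5]{S}. A convex body is of class $C^2_+$ if its support function $h$ is $C^2$ on $\Rn$ and the Hessian $d^2h_u$ is positive definite on $u^\perp$ for every $u\in\Sn$. In \cite{L} and \cite{HS} this positivity is derived from the Cauchy--Schwarz inequality. We use homogeneity instead, in a way that is familiar for $p=2$ from Finsler geometry.

\begin{lem}\label{root}
Let $h\in C^2(\Rn)$ be positive and positively $1$-homogeneous, let $p>1$, and let $u\neq0$. If $d^2(h^p)_u$ is positive definite, then $d^2h_u(v,v)>0$ for every $v\notin\R u$.
\end{lem}

\begin{proof}
Euler's relations give $dh_u(u)=h(u)$ and $d^2h_u(u,\cdot)=0$. The nonzero vector $w=v-\dfrac{dh_u(v)}{h(u)}\,u$ therefore satisfies $dh_u(w)=0$ and $d^2h_u(w,w)=d^2h_u(v,v)$. By the chain rule,
\[
0<d^2(h^p)_u(w,w)=p\,h(u)^{p-1}\,d^2h_u(v,v).\qedhere
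\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{curv}]
The value $h(x)$ is the norm of $\ip{x}{\cdot}$ in $L^p(f\,d\xi)$. It is positive for $x\neq0$, because great subspheres have measure zero. Thus $h$ is a norm on $\R^n$, and so it is the support function of an origin-symmetric convex body. Since $2<p+1$, Theorem~\ref{sub} shows that $h^p$, and hence $h$, is $C^2$ on $\Rn$, with
$$
d^2(h^p)_u(w,w)=p(p-1)\int_{\Sn}|\ip{u}{\xi}|^{p-2}\ip{w}{\xi}^2f(\xi)\,d\xi .
$$
For $u,w\neq0$, the integrand is positive almost everywhere on $\{f>0\}$. So $d^2(h^p)_u$ is positive definite, and Lemma~\ref{root} verifies the criterion.
\end{proof}

\end{document}
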